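\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sparse Induced Subgraphs of Large Treewidth\\ by Contracting Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet proved that a graph with no $K_{t,t}$ subgraph and large enough treewidth has a 2-connected induced subgraph with treewidth at least $w$ and at most $1+\varepsilon$ edges per vertex. Moreover, this subgraph can be taken to be a subdivided wall, the line graph of one, or a graph spanned by a subdivided biclique. We give a short proof of the full statement. It relies only on the Grid Minor theorem, the K\"uhn--Osthus theorem, and textbook results on connectivity. In particular, it uses no structure theorem for excluded minors or topological minors, and no bounded expansion.
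\end{abstract}

\section{Introduction}

By the Grid Minor theorem of Robertson and Seymour~\cite{RS}, large treewidth is always witnessed by a very sparse subgraph, namely a subdivided wall. Induced subgraphs behave worse. Large bicliques must be forbidden as subgraphs, and even then there may be no induced witness of bounded maximum degree, as examples of Pohoata~\cite{Pohoata} and Davies~\cite{Davies} show. Bonnet~\cite{Bonnet} discovered that the \emph{average} degree can nevertheless be brought arbitrarily close to~2.

\begin{theorem}[{\cite[Theorem 1]{Bonnet}}]\label{thm:main}
Let $t,w$ be positive integers and let $\varepsilon>0$. There is an integer $W$ with the following property. If $G$ has no $K_{t,t}$ subgraph and $\tw(G)\ge W$, then some induced subgraph $G'$ of $G$ is 2-connected and satisfies $\tw(G')\ge w$ and $|E(G')|\le(1+\varepsilon)|V(G')|$.
\end{theorem}

We give a simpler proof of this theorem and of its refinement, Theorem~\ref{thm:detailed} below. Like Bonnet, we distinguish whether or not $G$ contains a subdivision of a large clique. When it does not, he finds a large grid as an induced minor, a result due to Abrishami, Alecu, Chudnovsky, Hajebi, and Spirkl~\cite{AACHS}. His argument combines
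\begin{itemize}
\item the Grohe--Marx structure theorem for excluded topological minors~\cite{GM},
\item the theorem of Fomin, Golovach, and Thilikos for excluded minors~\cite{FGT}, and
\item Korhonen's theorem for graphs of bounded degree~\cite{Korhonen}.
\end{itemize}
We replace the first two by a direct reduction to bounded degree.

\begin{lemma}\label{lem:degree}
Let $s\ge2$ and $w$ be integers. Every graph of large enough treewidth with no $K_s$-subdivision has an induced subgraph of treewidth at least $w$ and maximum degree at most $120s^2$.
\end{lemma}

Korhonen~\cite{Korhonen} lowers degrees by contracting disjoint connected sets, taking a subcubic subgraph of large treewidth, and undoing the contractions minimally. Bonnet, Hodor, Korhonen, and Masa\v{r}\'ik~\cite{BHKM} apply this technique to one star forest after another; see~\cite{CCFL,Hajebi} for later uses. In~\cite{BHKM}, each round may divide the treewidth by a factor depending on the maximum degree. Our main new observation removes this dependence. Without a $K_s$-subdivision, few vertices have neighbors in many rows or many columns of a grid minor. Away from these vertices, stars of any size can be contracted and the treewidth stays large.

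When $G$ does contain a subdivision of a large clique, we keep Bonnet's idea of averaging over pieces of a minimal subdivision, in which a chord depends on at least three branch vertices. He first makes the subdivision long, using Dvo\v{r}\'ak's theorem on bounded expansion~\cite{Dvorak} and Ramsey's theorem, and then performs two rounds of random partitioning. We take a single random sample instead. If the sample has no chord, it contains an induced subdivided wall. If it has one, then it must have many vertices, because it has few chords per vertex. So nothing needs to be known in advance about the lengths of the paths. Together, the two cases give the following.

\begin{theorem}[{\cite[Theorem 5]{Bonnet}}]\label{thm:detailed}
For $w\ge2$, the graph $G'$ in Theorem~\ref{thm:main} can be chosen to be
\begin{itemize}
\item a subdivision of the $w\times w$ wall, or the line graph of such a subdivision, or
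\item a graph with a $K_{w,w}$-subdivision as a spanning subgraph.
\end{itemize}
\end{theorem}

The new arguments are in Sections~\ref{sec:degree} and~\ref{sec:sample}. Section~\ref{sec:prep} presents Korhonen's technique and, for completeness, a short proof of the bounded-degree case, which~\cite{Bonnet} quotes as a black box. Table~\ref{tbl} compares the tools of the two proofs. We make no attempt to optimize~$W$.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
case & results quoted in \cite{Bonnet} & results quoted here\\
\midrule
no clique subdivision & Grohe--Marx, Fomin--Golovach--Thilikos & Grid Minor, linkedness\\
bounded degree & Korhonen, Aboulker et al.~\cite{AAKST} & Grid Minor, Menger\\
clique subdivision & K\"uhn--Osthus, Dvo\v{r}\'ak, Ramsey & K\"uhn--Osthus\\
\bottomrule
\end{tabular}
\caption{The external results behind each case.}\label{tbl}
\end{table}

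\section{Preliminaries}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. To \emph{contain} a graph is to have it as a subgraph, not necessarily induced. A \emph{chord} of a subgraph $S$ of $G$ is an edge of $G[V(S)]$ that is not in $S$. A \emph{star forest} is a forest whose components are stars or single vertices.

\subsection{Treewidth and partitions}

A partition $\cP$ of $V(G)$ is \emph{connected} if each part induces a connected subgraph. We then write $G/\cP$ for the graph obtained by contracting each part to a vertex. Treewidth is minor-monotone, and both $K_{w,w}$ and the $w\times w$ grid have treewidth $w$ for $w\ge2$. We use two more standard facts.
\begin{itemize}
\item[(T1)] If all parts of $\cP$ have size at most $q$, then $\tw(G)+1\le q(\tw(G/\cP)+1)$.
\item[(T2)] For any family of pairwise intersecting connected vertex sets of $G$, some set of at most $\tw(G)+1$ vertices meets them all.
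\end{itemize}
For (T1), expand the parts in every bag. Fact (T2) is the Helly property for subtrees of a tree.

We twice iterate a step that turns a graph of treewidth at least $f(w)$ into an induced subgraph of treewidth at least $w$. The number of rounds is fixed beforehand, so the required initial treewidth is an iterate of $f$. We leave it implicit.

\subsection{Subdivisions and walls}

An \emph{$H$-subdivision} is obtained from $H$ by replacing its edges with internally disjoint paths. As in~\cite{Bonnet}, these are the \emph{direct paths}, and the vertices of $H$ are the \emph{branch vertices}.

For $w\ge2$, the \emph{$w\times w$ wall} $W_w$ is built from $w$ disjoint paths $v_{i,1}\dots v_{i,2w}$, $1\le i\le w$. Add the edge $v_{i,j}v_{i+1,j}$ whenever $i+j$ is even, then delete the two vertices of degree~1. The wall is planar, subcubic, and 2-connected. It has girth~6, has fewer than $2w^2$ vertices, and contracts to the $w\times w$ grid.

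In a $W_w$-subdivision, a \emph{node} is a vertex of degree~3, and a \emph{thread} is a path between two nodes with no other node on it. For $w\ge3$, the threads partition the edges. Every thread of $W_w$ itself has fewer than $2w^2$ edges.

\subsection{Classical theorems}

\begin{theorem}[Grid Minor theorem~\cite{RS}]\label{thm:grid}
For every planar graph $H$, every graph of large enough treewidth has $H$ as a minor, and hence contains an $H$-subdivision if $H$ is subcubic.
\end{theorem}

\begin{theorem}[K\"uhn and Osthus~\cite{KO}]\label{thm:ko}
For every integer $t$ and graph $H$ there is an integer $d\ge1$ such that every graph $G$ with no $K_{t,t}$ subgraph and no induced $H$-subdivision has at most $d|G|$ edges.
\end{theorem}

A graph on at least $2k$ vertices is \emph{$k$-linked} if any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths.

\begin{theorem}[Mader~\cite{Mader}; Thomas and Wollan~\cite{TW}]\label{thm:linked}
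Every graph of average degree at least $4k$ has a $k$-connected subgraph. Every $10k$-connected graph is $k$-linked.
\end{theorem}

The constants only affect the number $120s^2$ in Lemma~\ref{lem:degree}. The elementary versions in~\cite[Sections 1.4 and 3.5]{Diestel} would serve equally well. The next consequence is classical.

\begin{corollary}\label{cor:side}
Let $s\ge2$ and $c:=10s^2$. Every non-empty graph $G$ with at least $c|G|$ edges contains a $K_s$-subdivision. If $G$ is bipartite, all its branch vertices can be taken on a prescribed side.
\end{corollary}

\begin{proof}
Let $J$ be a $5s^2$-connected subgraph of $G$, and let $B$ be any set of $s$ vertices of $J$. If $G$ is bipartite, we can take $B$ on the prescribed side. As $J$ has minimum degree at least $5s^2$, we can give each vertex of $B$ its own $s-1$ neighbors in $J-B$, all distinct. The graph $J-B$ is $10\binom s2$-connected, hence $\binom s2$-linked. Linking these neighbors in pairs gives the subdivision.
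\end{proof}

\section{Preparatory lemmas: pruning and walls}\label{sec:prep}

A \emph{fork} is a tree with at least four leaves. The next lemma is Korhonen's technique~\cite{Korhonen} (see also~\cite{BHKM}), phrased in terms of forks.

\begin{lemma}\label{lem:prune}
For every $w$ there is an integer $g(w)$ such that the following holds. If $\cP$ is a connected partition of $V(G)$ with $\tw(G/\cP)\ge g(w)$, then there is a set $U\subseteq V(G)$ such that $\tw(G[U])\ge w$ and, for every $P\in\cP$, the graph $G[U\cap P]$ contains no fork.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:grid}, $G/\cP$ contains a subdivided wall $H$ of treewidth at least $w$. Represent each edge of $H$ by an edge of $G$ between the two parts, and call the ends of these edges \emph{terminals}. Each part $P\in V(H)$ has at most three terminals. Let $P'$ be a minimal connected subset of $P$ containing them, and let $U$ be the union of the sets $P'$. Then $H$ is a minor of $G[U]$.

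Suppose that some $G[P']$ contains a fork. Grow it, one leaf at a time, into a spanning tree of $G[P']$. This tree still has at least four leaves, so one of them is not a terminal. Deleting that leaf contradicts the minimality of $P'$.
\end{proof}

The second lemma settles the bounded-degree case. It is a form of Korhonen's theorem, and its first step follows his proof. Its second step plays the role of~\cite[Lemma 3.6]{AAKST}.

\begin{lemma}\label{lem:wall}
Let $w\ge3$, $\ell\ge3w^2$, and $\Delta$ be integers. Every graph $G$ of maximum degree at most $\Delta$ and large enough treewidth contains a $W_w$-subdivision $S$ with $|S|\ge\ell$ such that $G[V(S)]$ is either $S$ or the line graph of a $W_w$-subdivision. In both cases $G[V(S)]$ has at most $|S|+3w^2$ edges.
\end{lemma}

\begin{proof}
\emph{Step 1: removing small forks.}
Set $r:=\ell+5$ and $q:=1+\Delta+\dots+\Delta^{2r}$. Greedily partition $V(G)$ into $q$ classes so that any two vertices of a class are at distance more than $2r$. Treat the classes one after the other. In the current graph, the balls of radius $r$ around the remaining vertices of the class are disjoint, connected, and of size at most $q$. Complete them to a partition with singletons. By (T1) the contracted graph has large treewidth, so we can pass to the induced subgraph given by Lemma~\ref{lem:prune}. A fork on at most $r$ vertices that contains a vertex $v$ lies in the ball around $v$, so it does not survive the round of $v$. We may thus assume that $G$ contains no fork on at most $r$ vertices. In particular, $G$ is subcubic.

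\smallskip
\emph{Step 2: making all nodes alike.}
Color a vertex red if it lies in a triangle of $G$, and blue otherwise. We find a $W_w$-subdivision whose nodes all have the same color.

Cubic 3-connected planar graphs have unbounded treewidth (truncate a triangulation that contains a large grid). So by Theorem~\ref{thm:grid} we can fix one, $Q$, and a vertex $z$ such that $Q-z$ contains a $W_w$-subdivision. Replace each node of $W_w$ by a copy of $Q-z$, attaching its three edges to the three neighbors of $z$. The resulting graph is planar and subcubic. Hence $G$ contains a subdivision of it, and its vertices inherit colors. If some copy of $Q-z$ is entirely red, we are done. Otherwise pick a blue vertex $y$ in each copy. By Menger's theorem, $Q$ has three internally disjoint $y$--$z$ paths. They join $y$ to the three edges leaving its copy, so the chosen vertices are the nodes of a $W_w$-subdivision.

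\smallskip
\emph{Step 3: locating the chords.}
Among the $W_w$-subdivisions in $G$ whose nodes have the same color, let $S$ have the fewest vertices. As $S$ has girth at least~6, a shortest path of $S$ between two nodes, together with two more neighbors of each end, is a fork. Hence any two nodes are at distance more than $\ell$ in $S$, and $|S|\ge\ell$.

Let $uv$ be a chord of $S$. As $G$ is subcubic, $u$ and $v$ have degree~2 in $S$. They have a common neighbor $x$ in $S$, since otherwise they are the inner vertices of a six-vertex fork. If $x$ were not a node, replacing $uxv$ by $uv$ would leave its thread with at least $\ell$ edges. This would give a smaller $W_w$-subdivision with the same nodes. So every chord joins two neighbors of a node.

If the nodes are blue, $S$ therefore has no chord. If they are red, each node lies in a triangle made of two edges of $S$ and a chord. It lies in only one, as $G$ is subcubic. These triangles are disjoint, and deleting their edges from $G[V(S)]$ leaves disjoint paths, one per thread, each on at least $\ell$ vertices. Subdivide each thread of $W_w$ until it has as many edges as the corresponding path has vertices. The line graph of the result is $G[V(S)]$.

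Finally, if $S$ has $b<2w^2$ nodes, then it has $|S|+b/2$ edges and at most $b$ chords.
\end{proof}

\section{Lowering the degree in the absence of a clique subdivision}\label{sec:degree}

We first deal with a single star forest.

\begin{lemma}\label{lem:stars}
Let $s\ge2$ and $w$ be integers. Let $G$ be a graph of large enough treewidth, in terms of $s$ and $w$, with no $K_s$-subdivision. For every spanning star forest $F$ of $G$, there is a set $U\subseteq V(G)$ such that $\tw(G[U])\ge w$ and $F[U]$ is subcubic.
\end{lemma}

\begin{proof}
Set $c:=10s^2$, $D:=16c$, and $m:=D(g(w)+1)$, with $g$ as in Lemma~\ref{lem:prune}. By Theorem~\ref{thm:grid}, $G$ has the $3m\times3m$ grid as a minor. Uniting branch sets along the lines of the grid, we get $3m$ disjoint connected sets, the \emph{rows}, and $3m$ disjoint connected sets, the \emph{columns}, such that every row meets every column. A vertex is \emph{row-heavy} if it has neighbors in at least $D$ rows that do not contain it. Define \emph{column-heavy} likewise.

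We claim that fewer than $m$ vertices are row-heavy. Suppose that $X$ is a set of $m$ row-heavy vertices. There are at least $Dm$ pairs $(x,R)$ such that $x\in X$ and $R$ is a row that contains a neighbor of $x$ but not $x$. Select each row independently with probability $1/2$. Let $Y$ be the set of selected rows, and let $X'$ be the set of vertices of $X$ that lie in no selected row. Each pair belongs to $X'\times Y$ with probability at least $1/4$. So for some selection, the pairs form a bipartite graph with sides $X'$ and $Y$, at least $Dm/4=4cm$ edges, and at most $4m$ vertices.

By Corollary~\ref{cor:side}, this graph contains a $K_s$-subdivision with all branch vertices in $X'$. Each row that it uses has degree~2 in it, and can be replaced by a path of $G$ inside that row. The selected rows are disjoint from each other and from $X'$, so we obtain a $K_s$-subdivision in $G$. This contradiction proves the claim.

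Symmetrically, fewer than $m$ vertices are column-heavy. We can therefore keep $m$ rows and $m$ columns that contain no heavy vertex of either kind. Let $Z$ be their union, and let $\cP$ be the partition of $Z$ into the components of $F[Z]$. Each part lies in the closed neighborhood of a vertex of $Z$, so it meets at most $D$ rows and at most $D$ columns.

For a kept row $R$ and a kept column $C$, the parts meeting $R\cup C$ form a connected set of $G[Z]/\cP$. These sets pairwise intersect. Any family of fewer than $m/D$ parts misses a kept row and a kept column, and hence misses one of these sets. By (T2),
\[
\tw(G[Z]/\cP)\ge m/D-1=g(w).
\]
Let $U\subseteq Z$ be given by Lemma~\ref{lem:prune}. A vertex of degree at least~4 in $F[U]$ would be the center of a fork inside one part, so there is none.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $G$ be the graph and $c:=10s^2$. By Corollary~\ref{cor:side}, every non-empty subgraph of $G$ has a vertex of degree less than $2c$. So $V(G)$ can be ordered so that each vertex has fewer than $2c$ later neighbors. For each $i\le2c$, the edges joining a vertex to its $i$th later neighbor form a forest. A rooted forest splits into two star forests according to the parity of the depth. Thus $G$ is the union of $4c$ spanning star forests.

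Apply Lemma~\ref{lem:stars} to each of them in turn, restricted to the current induced subgraph. At the end the treewidth is at least $w$, and each vertex is incident with at most three edges of each star forest. The maximum degree is at most $12c=120s^2$.
\end{proof}

Lemmas~\ref{lem:degree} and~\ref{lem:wall} do not assume that bicliques are excluded. So they also reprove the result of~\cite{AACHS}: large treewidth forces a $K_s$-subdivision, a large induced subdivided wall, or the line graph of one as an induced subgraph.

\section{Sampling from a clique subdivision}\label{sec:sample}

\begin{lemma}\label{lem:sample}
Let $w\ge2$, $k\ge2w$, $d\ge1$, and $s$ be integers, let $0<\varepsilon\le1$, and suppose that $s\ge2dk^3w^2/\varepsilon$. Let $G$ be a graph that contains a $K_s$-subdivision and in which every vertex set $U$ spans at most $d|U|$ edges. Then $G$ contains
\begin{itemize}
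\item an induced subdivision of every $k$-vertex graph, or
\item a $K_{w,w}$-subdivision $S'$ such that $G[V(S')]$ has at most $(1+\varepsilon)|S'|$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a $K_s$-subdivision in $G$ with the fewest vertices. Its direct paths are induced in $G$, as a chord would shorten one. Call an edge of $G[V(S)]$ \emph{bad} if it joins two branch vertices or is a chord of $S$.

Choose a set $A$ of $k$ branch vertices uniformly at random. Let $S_A$ be the union of the direct paths between vertices of $A$, and let $M_A$ be the number of bad edges with both ends in $S_A$. Let $p_i$ be the probability that $A$ contains $i$ given branch vertices, so that $p_1=k/s$ and $p_{i+1}\le p_ik/s$.

Each vertex of $S$ lies in $S_A$ with probability at least $p_2$. Hence $\Ex|S_A|\ge p_2|S|$, and trivially $\Ex|S_A|\ge k=p_1s$. At most $ds$ edges join two branch vertices, and each has both ends in $S_A$ with probability $p_2$. There are at most $d|S|$ chords. The two ends of a chord do not lie on a common direct path, so they both lie in $S_A$ only if $A$ contains three given branch vertices. Therefore
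\[
\Ex M_A\;\le\;p_2\,ds+p_3\,d|S|\;\le\;\frac{dk}{s}\bigl(p_1s+p_2|S|\bigr)\;\le\;\frac{2dk}{s}\,\Ex|S_A|\;\le\;\frac{\varepsilon}{k^2w^2}\,\Ex|S_A|.
\]
Fix a set $A$ with $w^2M_A\le\varepsilon|S_A|/k^2$.

If $M_A=0$, then $S_A$ is an induced $K_k$-subdivision in which every direct path has an inner vertex. Deleting the interiors of suitable direct paths leaves an induced subdivision of any given $k$-vertex graph.

If $M_A\ge1$, let $S'$ be a $K_{w,w}$-subdivision made of direct paths of $S_A$, one of which is a longest direct path of $S_A$. Then $|S'|\ge|S_A|/k^2$. The graph $S'$ has $|S'|+w^2-2w$ edges, and each of its chords is a bad edge. So the number of edges of $G[V(S')]$ is at most
\[
|S'|+w^2-2w+M_A\;\le\;|S'|+w^2M_A\;\le\;(1+\varepsilon)|S'|.\qedhere
\]
\end{proof}

\section{Wrapping up}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:detailed}]
We may assume that $w\ge2$ and $\varepsilon\le1$. A graph spanned by a subdivision of $W_w$ or of $K_{w,w}$ is 2-connected and has treewidth at least $w$. So it suffices to find an induced subgraph that is spanned by such a subdivision, has one of the forms listed in Theorem~\ref{thm:detailed}, and has few edges.

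Set $\ell:=\lceil3w^2/\varepsilon\rceil$. Let $H$ be a $W_w$-subdivision with $k\ge\ell$ vertices, and let $d$ be given by Theorem~\ref{thm:ko} for $t$ and $H$. Set $s:=\lceil2dk^3w^2/\varepsilon\rceil$. These choices depend only on $t$, $w$, and $\varepsilon$. Let $G$ have no $K_{t,t}$ subgraph and large enough treewidth.

An $H$-subdivision on $n$ vertices has at most $n+w^2\le(1+\varepsilon)n$ edges, so we are done if $G$ has an induced one. Assume it has none. Then by Theorem~\ref{thm:ko}, every set $U\subseteq V(G)$ spans at most $d|U|$ edges.

If $G$ contains a $K_s$-subdivision, apply Lemma~\ref{lem:sample}. Its first outcome is excluded, and its second is the subgraph we want.

Otherwise, Lemma~\ref{lem:degree} gives an induced subgraph of maximum degree at most $120s^2$ whose treewidth is as large as we wish. If $w\ge3$, Lemma~\ref{lem:wall} finds in it an induced subgraph spanned by a $W_w$-subdivision, which is this subdivision or the line graph of a $W_w$-subdivision. It has $n\ge\ell$ vertices and at most $n+3w^2\le(1+\varepsilon)n$ edges, as required. If $w=2$, the wall is a hexagon, so any induced cycle of length at least~6 will do. Both outcomes of Lemma~\ref{lem:wall} for $W_3$ contain such a cycle.
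\end{proof}

\end{document}
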